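\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bK}{\mathbf{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[An involution and an element of prime order]{Nonsolvable subgroups generated by an involution and an element of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guest proved that every element of prime order $p\ge5$ in an almost simple group generates a nonsolvable subgroup together with some involution. We give a simpler proof, which also covers the linear, unitary and nonsimple groups of Lie type in his statement. Elements lying in no proper parabolic subgroup are handled by one congruence for the Steinberg character, and no classification of maximal subgroups of groups of Lie type is needed. We also show that transvections in $\Sp(2n,q)$ must be excluded from the original statement.
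\end{abstract}
\maketitle

\section{Introduction}

The Baer--Suzuki theorem detects the Fitting subgroup through pairs of conjugate elements. Guest \cite{Guest1} and, independently, Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP} found a similar criterion for the solvable radical.

\begin{thm}\label{thm:BS}
An element $x$ of prime order $p\ge5$ in a finite group $G$ lies outside the solvable radical precisely when some subgroup $\langle x,x^g\rangle$, $g\in G$, is nonsolvable.
\end{thm}

The heart of this result is the almost simple case. Guest \cite[Theorem 1.3]{Guest2} later showed that in this case $g$ can be taken to be an involution, and his theorem was applied in \cite{GL}. Our purpose is to give a simpler proof of it. We state it with a necessary correction, writing $\SL^+=\SL$, $\SL^-=\SU$, and similarly for $\GL^\epsilon$.

\begin{thm}\label{thm:main}
Let $G$ be a nonsolvable finite group of one of the following kinds:
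\begin{enumerate}
\item an almost simple group;
\item a group with $\SL^\epsilon(d,q)\le G\le\GL^\epsilon(d,q)$, where $|G:\SL^\epsilon(d,q)|$ is even if $d=2$ and $q$ is odd;
\item a finite group of Lie type, other than $\SL(2,q)$ with $q$ odd.
\end{enumerate}
Let $x\in G$ have prime order $p\ge5$ modulo $Z(G)$. Then $\langle x,y\rangle$ is nonsolvable for some involution $y\in G$, unless $G=\Sp(2n,q)$, $q$ is a power of $p$, and $x$ or $-x$ is a transvection. In case \textup{(1)}, $y$ can be chosen in the socle.
\end{thm}

In (3) we allow any $G$ with $O^{r'}(\mathbf G^F)\le G\le\mathbf G^F$, where $\mathbf G$ is a simple algebraic group of any isogeny type in characteristic $r$ and $F$ is a Steinberg endomorphism. The word ``nonsolvable'' serves only to exclude ${}^2B_2(2)$, of order $20$.

The symplectic exception does not appear in \cite{Guest2}, but it is genuine. Let $q$ be odd and let $y\in\Sp(2n,q)$ be an involution. For every vector $v$,
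\[
(v,vy)=(vy,vy^2)=(vy,v)=-(v,vy),
\]
so $(v,vy)=0$. If $\pm x$ is a transvection, then $x$ and $x^y$ therefore commute, and $\langle x,y\rangle$ is solvable. Thus Theorem \ref{thm:main} proves the statement of \cite{Guest2} in every case in which it is true. The almost simple case is unaffected.

The main difficulty comes from semisimple elements that lie in no proper parabolic subgroup. The treatment of semisimple elements in \cite{Guest2}, the only earlier proof known to us, uses five cases for the classical groups, seven tables of Sylow subgroups for the exceptional groups, and results on the maximal subgroups of both. We use the following instead.

\begin{thm}\label{thm:cong}
Let $K$ be a quasisimple group of Lie type, of simply connected type, in characteristic $r$. Let $x\in K$ have centralizer of order prime to $r$. Let $C$ be a conjugacy class of noncentral involutions of $K$, with $|C|$ odd if $r=2$. Then the number of $y\in C$ for which $xy$ is unipotent is prime to $r$. In particular, it is not zero.
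\end{thm}

If $r$ is odd and $x$ has order $p$, then $x$, $y$ and $xy$ have pairwise coprime orders, so $\langle x,y\rangle$ is perfect. A short extra argument deals with $r=2$. A single reduction to Levi subgroups then treats field automorphisms, unipotent elements and the other semisimple elements together.

The proof of Theorem \ref{thm:cong} is a variation on the method of Gow \cite{Gow} for products of regular semisimple classes; see also Guralnick and Tiep \cite{GT}. The observation about coprime orders goes back to P.~Hall. Parabolic reductions of this kind are used by Guralnick and Saxl \cite{GS}. From \cite{Guest2} we borrow the ideas of counting involutions in rank one, of letting a torus act on a Levi component $\SL(2,q)$, and of using monomial matrices, the subgroup $\GU(2,q)$ of $\Sp(4,q)$, and the involution centralizer in ${}^2G_2(q)$. We use neither Theorem \ref{thm:BS} nor any result of \cite{Guest2}, and we do not consider the other theorems of that paper.

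Like the original proof, ours depends on the classification of finite simple groups. For the sporadic groups, \cite{Guest2} reports a computer calculation with character tables. We give instead an argument that can be checked by hand against the published subgroup lists.

\section{Preliminaries}

From now on $p\ge5$ is a prime. Suppose that $x$ acts on a finite group $X$. We call an involution $y\in X$ a \emph{partner} of $x$ if $\langle y^{\langle x\rangle}\rangle$ is nonsolvable. When $x$ and $y$ lie in a common group, this just means that $\langle x,y\rangle$ is nonsolvable.

In looking for a partner we may replace $x$ by another generator of $\langle x\rangle$, or by a conjugate under $\Aut(X)$. An involution in an $x$-invariant subgroup is a partner whenever its image in an $x$-invariant quotient of that subgroup is one. In particular, partners lift through split extensions and through normal subgroups of odd order. A partner also remains a partner modulo a central subgroup.

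Let $K=\bK^F$, where $\bK$ is a simple, simply connected algebraic group in characteristic $r$ and $F$ is a Steinberg endomorphism. The \emph{rank} of $K$ is its $BN$-rank. We recall some standard facts from \cite[Chapters 2--4]{GLS}.

\begin{enumerate}
\item[(F1)] The group $K$ is quasisimple unless it is one of the solvable groups $\SL(2,2)$, $\SL(2,3)$, $\SU(3,2)$, ${}^2B_2(2)$, or one of the almost simple groups $\Sp(4,2)$, $G_2(2)$, ${}^2G_2(3)$, ${}^2F_4(2)$. The first three have no automorphism of order $p$.
\item[(F2)] If $K$ is quasisimple, then $\Aut(K)=\Aut(K/Z(K))$. An automorphism of order $p$ is inner-diagonal or is conjugate to a standard field automorphism. It preserves each conjugacy class of parabolic subgroups.
\item[(F3)] If $P$ is a parabolic subgroup, then $P$ splits over $O_r(P)$, and $O^{r'}(P/O_r(P))$ is a direct product of groups of simply connected type, which we call the \emph{components} of $P$. By (F2), an automorphism of order $p$ that normalizes $P$ acts on each component.
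\item[(F4)] (Borel--Tits) An automorphism that normalizes a nontrivial $r$-subgroup of $K$ normalizes a proper parabolic subgroup.
\item[(F5)] If $p\ne r$ and $p$ does not divide the order of the Weyl group of $\bK$, then the Sylow $p$-subgroups of $K$ are abelian.
\end{enumerate}

We call an automorphism of $K$ \emph{elliptic} if it normalizes no proper parabolic subgroup.

\begin{lemma}\label{lem:reduce}
Let $x$ be an automorphism of order $p$ of the quasisimple group $K$. Then some $x$-invariant parabolic subgroup $P\le K$ has a component $K_1$ on which $x$ acts nontrivially, and such that either $K_1$ has rank one or $x$ is elliptic on $K_1$.
\end{lemma}

\begin{proof}
Suppose that $x$ normalizes a Borel subgroup. It cannot normalize all of them, since then $[K,x]\le Z(K)$ and $K$ is perfect. As the building is connected, there are adjacent Borel subgroups $B$ and $B'$ with $B^x=B$ and $(B')^x\ne B'$. The parabolic subgroup $P=\langle B,B'\rangle$ is the only member of its class containing $B$, so it is $x$-invariant. It has a single component, of rank one, and $x$ moves the Sylow $r$-subgroup of this component that corresponds to $B'$.

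If $x$ normalizes no Borel subgroup, let $P$ be a minimal $x$-invariant parabolic subgroup. Then $P$ has a component, and $x$ is elliptic on it by minimality.
\end{proof}

The next lemma is well known and goes back to Kostant \cite{Kostant}. Let $h$ be the Coxeter number of $\bK$. Recall that $h$ is even unless $\bK$ has type $A_{h-1}$, and that every prime dividing $|Z(\bK)|$ or the order of the Weyl group is at most $h$.

\begin{lemma}\label{lem:coxeter}
If the adjoint group of $\bK$ contains a regular semisimple element $x$ of order $p$, then $p\ge h$.
\end{lemma}

\begin{proof}
Choose a maximal torus containing $x$ and a primitive $p$th root of unity $\zeta$. There is a coweight $\lambda$ with $\alpha(x)=\zeta^{\langle\alpha,\lambda\rangle}$ for all roots $\alpha$. Since $x$ is regular, $\lambda/p$ lies in an open alcove. After applying an element of the affine Weyl group, we have $\langle\alpha,\lambda\rangle\ge1$ for each simple root $\alpha$, and $\langle\alpha_0,\lambda\rangle\le p-1$ for the highest root $\alpha_0$. As $\alpha_0$ has height $h-1$, the result follows.
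\end{proof}

\section{Proof of Theorem \ref{thm:cong}}

Let $\St$ be the Steinberg character of $K$. It vanishes on elements of order divisible by $r$, and $\St(g)=\pm|C_K(g)|_r$ for all other $g$ \cite[Theorem 6.5.9]{Carter}. Every other irreducible character lies in an $r$-block whose defect group is a Sylow $r$-subgroup $U$ of $K$ \cite{Hum}. For $\chi\in\Irr(K)$ put $\omega_\chi=|C|\chi(y)/\chi(1)$, where $y\in C$. Congruences are taken modulo a fixed maximal ideal containing $r$ in the ring of algebraic integers.

We first claim that
\begin{equation}\label{eq:omega}
\omega_\chi\equiv|C|\qquad\text{for all }\chi\ne\St.
\end{equation}
By Brauer's first main theorem \cite[Chapter 4]{Navarro}, $\omega_\chi$ reduces to the scalar by which the sum of the elements of $C\cap C_K(U)$ acts on some simple $N_K(U)$-module in characteristic $r$. Now $C_K(U)=Z(U)\times Z(K)$, where $|Z(K)|$ is prime to $r$. So $C\cap C_K(U)$ is empty if $r$ is odd, and is contained in $U$ if $r=2$. Since $U$ acts trivially on the simple module, $\omega_\chi\equiv|C\cap C_K(U)|\equiv|C|$, as claimed.

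On the other hand,
\begin{equation}\label{eq:st}
\omega_{\St}\not\equiv|C|.
\end{equation}
Indeed, if $r$ is odd then $\omega_{\St}=\pm|C|_{r'}$, while $|C|\equiv|C\cap C_K(U)|=0$. If $r=2$ then $\omega_{\St}=0$, while $|C|$ is odd.

Let $\theta$ be the class function that equals $|K|_{r'}$ on unipotent elements and $0$ elsewhere. Write $\theta=\sum_\chi m_\chi\chi$, so that
\[
m_\chi=\frac1{|K|_r}\sum_{u\text{ unipotent}}\overline{\chi(u)}.
\]
By a theorem of Frobenius \cite[\S11.2]{Serre}, each $m_\chi$ is an algebraic integer. Clearly $m_{\St}=1$. The hypothesis on $x$ gives $\theta(x)=0$ and $\St(x)=\pm1$.

Let $n$ be the number of $y\in C$ with $xy$ unipotent. Since $\sum_{y\in C}\chi(xy)=\omega_\chi\chi(x)$, we obtain from \eqref{eq:omega} and \eqref{eq:st} that
\begin{align*}
|K|_{r'}\,n=\sum_{y\in C}\bigl(\theta(xy)-\theta(x)\bigr)
&=\sum_{\chi}m_\chi\,(\omega_\chi-|C|)\,\chi(x)\\
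&\equiv\pm(\omega_{\St}-|C|)\not\equiv0.
\end{align*}
Hence $r$ does not divide $n$. \qed

\section{Proof of Theorem \ref{thm:main}}

We find partners in the alternating groups, the groups of Lie type and the sporadic groups in turn, and then deduce the theorem.

\begin{lemma}\label{lem:alt}
The permutations $(1\,2\cdots p)$ and $(1\,2)(3\,4)$ generate a nonsolvable group. Every automorphism of order $p$ of $A_n$, $n\ge5$, has a partner in $A_n$.
\end{lemma}

\begin{proof}
By a theorem of Galois, a solvable transitive group of degree $p$ has a normal subgroup of order $p$. But $(1\,2)(3\,4)$ does not normalize $\langle(1\,2\cdots p)\rangle$. An automorphism of $A_n$ of order $p$ is inner, and we apply the first statement to one of its $p$-cycles.
\end{proof}

\begin{lemma}\label{lem:rank1}
Let $S$ be $\PGL(2,q)$ with $q\ge4$ or ${}^2B_2(q)$ with $q\ge8$, and let $x$ be an automorphism of $S$ of order $p$. Then every class $C$ of involutions of $S$ contains a partner of $x$.
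\end{lemma}

\begin{proof}
We use the basic structure of these groups; see \cite{Suzuki} for ${}^2B_2(q)$. Suppose that $y\in C$ and that $N=\langle y^{\langle x\rangle}\rangle$ is solvable. Let $A\le N$ be a minimal normal subgroup of $N\langle x\rangle$. If $A$ is an $r$-group, then it lies in a unique Borel subgroup of $S$. If $A$ is cyclic of order prime to $r$, then its connected centralizer in the algebraic group is a maximal torus. The only other possibility is that $S=\PGL(2,q)$, $q$ is odd and $A$ is a four-group. But then $N$ embeds in $S_4$, so $x$ centralizes $N$ and $N=\langle y\rangle$, a contradiction. Therefore $y$ normalizes an $x$-invariant Borel subgroup or maximal torus.

Let $m$ be the total number of $x$-invariant Borel subgroups and maximal tori. If $x$ is inner, then it lies in each of them, as the index of a torus in its normalizer in $S$ divides $4$. So $m=1$, except that $m=3$ when $p$ divides $q-1$, in which case $q\ge8$. If $x$ is a field automorphism, write $q=q_0^p$. There are $q_0+1$ invariant Borel subgroups and $q_0^2$ invariant tori for $\PGL(2,q)$, and the numbers for ${}^2B_2(q)$ are $q_0^2+1$ and $q_0^4$ (see \cite[\S14]{Steinberg} for the tori). Since $p\ge5$, we get $m<q/4$ and $m<q$ respectively.

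In $\PGL(2,q)$ each of the normalizers contains at most $q+2$ involutions. Also $|C|=q^2-1$ if $q$ is even, and $|C|\ge q(q-1)/2$ if $q$ is odd. In every case $m(q+2)<|C|$. In ${}^2B_2(q)$ each normalizer contains fewer than $2q$ involutions, and $2qm\le2q^2<(q^2+1)(q-1)=|C|$. So some $y\in C$ is a partner.
\end{proof}

The noncentral involutions of $\GL^\epsilon(2,q)$ form one class, which maps onto a class of involutions of $\PGL(2,q)$. Thus Lemma \ref{lem:rank1} also provides partners in $\GL^\epsilon(2,q)$.

In Lemmas \ref{lem:elliptic}--\ref{lem:symp}, the group $K=\bK^F$ is quasisimple and $x$ is an automorphism of $K$ of order $p$.

\begin{lemma}\label{lem:elliptic}
If $x$ is elliptic and $K$ is not $\SL(2,q)$ with $q$ odd, then $x$ has a partner in $K$.
\end{lemma}

\begin{proof}
A field automorphism normalizes a Borel subgroup, so $x$ is inner-diagonal. By (F4), $x$ normalizes no nontrivial $r$-subgroup. Hence $p\ne r$ and $|C_K(x)|$ is prime to $r$. It follows that $x$ is a regular semisimple element of the adjoint group, and $p\ge h$ by Lemma \ref{lem:coxeter}.

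Suppose that $p=h$. Then $K=\SL^\epsilon(p,q)$, and $x$ is induced by some $g\in\GL^\epsilon(p,q)$ with distinct eigenvalues and with $g^p$ equal to a scalar $\mu$. So $g$ has characteristic polynomial $t^p-\mu$, and is conjugate in $\GL^\epsilon(p,q)$ to the monomial matrix
\[
e_1\mapsto e_2\mapsto\cdots\mapsto e_p\mapsto\mu e_1,
\]
the basis being orthonormal if $\epsilon=-$. By Lemma \ref{lem:alt}, the permutation matrix of $(1\,2)(3\,4)$ is a partner.

Now let $p>h$. Then $p$ does not divide $|Z(K)|$, so we may regard $x$ as an element of $K$ of order $p$. By (F5), the Sylow $p$-subgroups of $K$ are abelian.

Suppose that $r$ is odd. Then $K$ has a noncentral involution: take any involution if $K={}^2G_2(q)$, and otherwise take $\alpha_0^\vee(-1)$, where $\alpha_0$ is the highest root. Theorem \ref{thm:cong} gives an involution $y$ such that $xy$ is an $r$-element. The abelianization of $\langle x,y\rangle$ has exponent dividing $2p$, so the image of $xy$ in it is trivial. The images of $x$ and $y$ are then mutually inverse and of coprime orders, so they are trivial too. Thus $\langle x,y\rangle$ is perfect, and $y$ is a partner.

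Suppose that $r=2$. Let $Z$ be a long root subgroup in the centre of a Sylow $2$-subgroup; for ${}^2B_2(q)$ and ${}^2F_4(q)$, let $Z$ be the whole centre. The involutions of $Z$ lie in classes of odd size. By Theorem \ref{thm:cong}, after replacing $Z$ by a conjugate, there is an involution $y\in Z$ such that $xy$ is a $2$-element. We may assume that $H=\langle x,y\rangle$ is solvable.

As $H$ has abelian Sylow $p$-subgroups, $x\in O_{p',p}(H)$ by \cite[Lemma 1.2.3]{HH}. Therefore $|H:O_{p',p}(H)|\le2$. Also $x$ normalizes a Sylow $2$-subgroup of $O_{p'}(H)$, which must be trivial. So $|H|_2=2$ and $xy$ is an involution. Thus $y$ inverts $x$, and
\[
x^2=yy^x\in\langle Z,Z^x\rangle.
\]
By the Bruhat decomposition, two conjugates of $Z$ either generate a $2$-group or are opposite, and in the latter case they generate a subgroup $\SL(2,q)$ or ${}^2B_2(q)$. So $x$ lies in such a subgroup. It is not $\SL(2,2)$ since $p\ge5$, and it is not ${}^2B_2(2)$ since $K$ is quasisimple. Lemma \ref{lem:rank1} now gives a partner.
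\end{proof}

\begin{lemma}\label{lem:general}
Suppose that $K$ is not $\SU(d,q)$ with $d\ge3$, or ${}^2G_2(q)$, or $\Sp(2n,q)$ with $n\ge1$ and $q$ odd. Then $x$ has a partner in $K$.
\end{lemma}

\begin{proof}
Choose $P$ and $K_1$ as in Lemma \ref{lem:reduce}. Then $K_1$ is not solvable, by (F1) and because ${}^2B_2(2)$ is not a component in any quasisimple $K$. By (F3), a partner in $K_1$ gives a partner in $K$.

If $K_1$ has rank at least two, then $x$ is elliptic on it. We apply Lemma \ref{lem:elliptic} if $K_1$ is quasisimple. Otherwise $K_1=\Sp(4,2)\cong S_6$, and we apply Lemma \ref{lem:alt}. If $K_1$ has rank one, then the hypothesis on $K$ shows that $K_1$ is of type $A_1$ or ${}^2B_2$. For $r=2$ we apply Lemma \ref{lem:rank1}.

So let $K_1=\SL(2,q_1)$ with $q_1$ odd. This component corresponds to the $F$-orbit of a simple root $\alpha$. Since $\bK$ is not of type $C_n$, there is a neighbour $\beta$ of $\alpha$ in the Dynkin diagram with $\langle\alpha,\beta^\vee\rangle$ odd. In the twisted types ${}^2D_n$ ($n\ge4$), ${}^3D_4$ and ${}^2E_6$, we can choose $\beta$ so that its $F$-orbit contains an odd number of neighbours of $\alpha$. Let $t$ be the product of the elements $\gamma^\vee(-1)$, as $\gamma$ runs over the $F$-orbit of $\beta$. Then $t$ is an involution in $P$ and $\alpha(t)=-1$. So $t$ induces an involution of $\PGL(2,q_1)$ on $K_1$. Each class of involutions of $\PGL(2,q_1)$ is a single orbit under $\PSL(2,q_1)$. By Lemma \ref{lem:rank1}, some $P$-conjugate of $t$ is a partner of $x$.
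\end{proof}

\begin{lemma}\label{lem:ree}
If $K={}^2G_2(q)$, then $x$ has a partner in $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:elliptic}, we may assume that $x$ is a field automorphism or lies in a cyclic torus of order $q-1$. In both cases $x$ centralizes an involution $t$ and acts nontrivially on the second factor of $C_K(t)=\langle t\rangle\times\PSL(2,q)$. Now apply Lemma \ref{lem:rank1}.
\end{proof}

For the two remaining families we work with the natural module $V$, and we use the description of conjugacy classes in \cite{Wall}. In particular, elements of $\GU(d,q)$ with the same Jordan form are conjugate, and so are semisimple elements of $\Sp(2n,q)$ with the same eigenvalues. We note one consequence of Lemmas \ref{lem:rank1} and \ref{lem:general}.
\begin{enumerate}
\item[($*$)] If $x$ stabilizes a totally isotropic subspace $W$ and acts nontrivially on $\SL(W)$, then $x$ has a partner in $K$.
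\end{enumerate}
Indeed, $x$ has a partner in $\GL(W)$. This extends to an involution of $V$ that acts dually on a totally isotropic subspace $W'$ paired with $W$, and trivially on $(W\oplus W')^\perp$. The extension is an isometry of determinant $1$.

\begin{lemma}\label{lem:unitary}
If $K=\SU(d,q)$ with $d\ge3$, then $x$ has a partner in $K$.
\end{lemma}

\begin{proof}
We use induction on $d$. Suppose that $x$ stabilizes a proper nondegenerate subspace $E$ and acts nontrivially on $\SU(E)$. Then $x$ has a partner in $\GU(E)$, by induction or by Lemma \ref{lem:rank1}. Letting it act on $E^\perp$ as the identity or as a reflection, we obtain a partner in $K$. So we may assume that there is no such $E$. This disposes of field automorphisms, and so $x$ is induced by a unipotent or semisimple element $g\in\GU(d,q)$.

If $g$ is unipotent, then $V$ is an orthogonal sum of Jordan blocks for $g$, so there is only one block. If $d=3$, then $g$ is conjugate into $\SO(3,q)\cong\PGL(2,q)$, and Lemma \ref{lem:rank1} applies. If $d\ge4$, then ($*$) applies with $W=\ker(g-1)^2$.

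Let $g$ be semisimple. By Lemma \ref{lem:elliptic}, we may assume that $V$ has a totally isotropic irreducible $\langle g\rangle$-submodule, and by ($*$) that it has dimension one. By Maschke's theorem it lies in a $g$-invariant hyperbolic plane $\Pi$. By our assumption, $g$ acts as a scalar on each of $\Pi$ and $\Pi^\perp$, and the two scalars differ. But then a nonsingular vector of $\Pi$ and one of $\Pi^\perp$ span a subspace $E$ of the kind we have excluded.
\end{proof}

\begin{lemma}\label{lem:symp}
Let $K=\Sp(2n,q)$ with $n\ge2$ and $q$ odd. Then $x$ has a partner in $K$, unless $x$ is induced by a transvection. In all cases $x$ has a partner in $\PSp(2n,q)$.
\end{lemma}

\begin{proof}
We may assume that ($*$) does not apply. Then $x$ is not a field automorphism, so we may regard it as an element of $K$ of order $p$. It acts as a scalar on every $x$-invariant totally isotropic subspace. By Lemma \ref{lem:rank1}, $x$ has a partner if it is conjugate to a noncentral element of the natural subgroup $\GU(2,q)\le\Sp(4,q)\le K$.

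Suppose that $x$ is semisimple, and let $W$ be a maximal $x$-invariant totally isotropic subspace. If $W=W^\perp$, then $x$ has just two eigenspaces, both totally isotropic. Some totally isotropic $2$-space meets both of them, contrary to our assumption. So $V_0=W^\perp/W$ is nonzero, and $x$ is elliptic on $\Sp(V_0)$. If $\dim V_0\ge4$, then Lemma \ref{lem:elliptic} applies. If $\dim V_0=2$, then $p$ divides $q+1$, so $x$ is trivial on $W$. Its eigenvalues on $V$ are then $\zeta,\zeta^{-1},1,\dots,1$, and it is conjugate to $\mathrm{diag}(\zeta,1)\in\GU(2,q)$.

Suppose that $x=1+\nu$ is unipotent, and let $k$ be minimal with $\nu^k=0$. By our assumption,
\begin{equation}\label{eq:aniso}
(v,v\nu)\ne0\quad\text{whenever }v\nu^2=0\text{ and }v\nu\ne0.
\end{equation}
If $k\ge3$, choose $v\in V\nu^{k-2}$ with $v\nu\ne0$. Then $v\in V\nu$ and $v\nu\in\ker\nu=(V\nu)^\perp$, contradicting \eqref{eq:aniso}. So $k=2$. Now $(v,w\nu)$ defines a symmetric bilinear form on $V/\ker\nu$, whose isometry type determines the conjugacy class of $x$. By \eqref{eq:aniso} the form is anisotropic, so it has dimension $1$ or $2$. In dimension $2$ it is the norm form of $\mathbb F_{q^2}$, which is also the form attached to a unitary transvection in $\GU(2,q)$; so $x$ has a partner. In dimension $1$, $x$ is a transvection.

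Finally, let $x$ be a transvection. Write $V=V_1\perp\dots\perp V_n$, where the $V_i$ are hyperbolic planes and $x\in\Sp(V_1)$. By Lemma \ref{lem:rank1}, there is $y_1\in\SL(2,q)$ with $y_1^2=-1$ and $\langle x,y_1\rangle$ nonsolvable. The image of $(y_1,\dots,y_1)$ in $\PSp(2n,q)$ is a partner of $x$.
\end{proof}

Partners have now been found in all simple groups of Lie type, apart from the Tits group, which we include in the next lemma. There we use the notation of the Atlas \cite{Atlas}. All subgroups and centralizer orders are taken from \cite{Atlas} and \cite[Table 5.3]{GLS}, with the complete lists of maximal subgroups as given in \cite{Wilson} and, for the Monster, \cite{DLP}.

\begin{table}[htp]
\centering
\caption{Subgroups containing Sylow $p$-subgroups\label{tab:spor}}
\begin{tabular}{lll}
\hline
$G$ & Subgroups & Remaining $p$\\
\hline
$M_{11}$, $M_{12}$ & $L_2(11)$ & \\
$M_{22}$ & $A_7$, $L_2(11)$ & \\
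$M_{23}$ & $M_{22}$ & $23$\\
$M_{24}$ & $M_{23}$ & \\
$J_1$ & $L_2(11)$ & $7,19$\\
$J_2$ & $U_3(3)$ & $5$\\
$J_3$ & $L_2(17)$, $L_2(19)$ & \\
$J_4$ & $M_{24}$, $U_3(11)$, $L_2(32)$ & $29,43$\\
$HS$, $McL$ & $U_3(5)$, $M_{22}$ & \\
$Co_3$, $Co_2$ & $McL$, $M_{23}$ & \\
$Co_1$ & $Co_2$, $G_2(4)$, $A_7\times L_2(7)$ & $5$\\
$Suz$ & $G_2(4)$, $U_5(2)$ & \\
$He$ & $S_4(4)$ & $7$\\
$Ru$ & $U_3(5)$, $L_2(13)$, $L_2(29)$ & \\
$O'N$ & $J_1$, $L_3(7)$, $L_2(31)$ & \\
$Ly$ & $G_2(5)$, $M_{11}$ & $37,67$\\
${}^2F_4(2)'$ & $L_2(25)$ & \\
$Fi_{22}$ & ${}^2F_4(2)'$, $M_{22}$ & \\
$Fi_{23}$ & $O_8^+(3)$, $S_8(2)$, $L_2(23)$ & \\
$Fi_{24}'$ & $Fi_{23}$, $He$ & $29$\\
$HN$ & $A_{12}$, $U_3(8)$ & $5$\\
$Th$ & ${}^3D_4(2)$, $L_2(19)$ & $5,31$\\
$B$ & $Fi_{23}$, $HN$, $Th$ & $47$\\
$M$ & $Fi_{23}$, $Th$, $L_2(11)\times M_{12}$, & $5,7,13,47,59$\\
 & $L_2(29)$, $L_2(41)$, $L_2(71)$ & \\
\hline
\end{tabular}
\end{table}

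\begin{lemma}\label{lem:spor}
If $G$ is a sporadic group or ${}^2F_4(2)'$, then every automorphism $x$ of $G$ of order $p$ has a partner in $G$.
\end{lemma}

\begin{proof}
The automorphism $x$ is inner. Let $G$ be a counterexample of least order. Then $x$ lies in no proper subgroup that is a nonabelian simple group or a direct product of two such groups. Unless $p$ appears in the last column of Table \ref{tab:spor}, one of the subgroups listed contains a Sylow $p$-subgroup of $G$. So $p$ appears in that column. Also $(G,p)\ne(Th,5)$, since $Th$ has a single class of elements of order $5$, which meets $L_2(19)$. The other cases fall into four groups.

(i) \emph{Suppose that $p\ge19$, or that $(G,p)=(J_1,7)$.} Then $\langle x\rangle$ is a Sylow subgroup, so the number of conjugates of a maximal subgroup $H\ni x$ that contain $x$ is $|N_G(\langle x\rangle):N_H(\langle x\rangle)|$. It suffices to find an involution in no maximal overgroup of $x$. Except for $(J_1,7)$ and $(Th,31)$, there is only one maximal overgroup, namely $2{\cdot}B$ for $(M,47)$ and $N_G(\langle x\rangle)$ otherwise. It cannot contain all involutions.

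For $(J_1,7)$ the overgroups are $7{:}6$ and two copies of $2^3{:}7{:}3$. Their orders sum to $378$, and $J_1$ has $1463$ involutions. For $(Th,31)$ they are $31{:}15$ and three copies of $2^5{\cdot}L_5(2)$. Their orders sum to $959939025$, and $Th$ has $976841775$ involutions.

(ii) \emph{Suppose that $(G,p)=(He,7)$.} Then $|C_G(x)|$ is $1176$, $1029$ or $98$. In the first two cases $x$ lies in the centralizer of an element of order $3$, which is $3{\cdot}A_7$ or $3\times L_3(2)$. In the last case $x$ lies in an involution centralizer. This is not $2^2{\cdot}L_3(4).2$, since $4$ does not divide $98$, so it is the split extension $2^{1+6}{:}L_3(2)$. In each case a partner lifts from the simple quotient.

For the other cases, let $P$ be a Sylow $p$-subgroup and put $D=\langle x^G\cap P\rangle$. Call a maximal subgroup $H\ge P$ \emph{admissible} if every element of order $p$ in $H/O_p(H)$ has a partner in $H/O_p(H)$. Since partners lift through $O_p(H)$, we then have $x^G\cap H\subseteq O_p(H)$. Hence
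\begin{equation}\label{eq:adm}
D\le O_p(H)\quad\text{and}\quad H=N_G(D).
\end{equation}
In particular, there is at most one admissible subgroup.

(iii) \emph{Suppose that $G$ is $J_2$, $Co_1$ or $M$, and $p\le13$.} Up to conjugacy, $P$ lies in both of the following maximal subgroups.
\[
\begin{array}{lll}
(J_2,5): & A_5\times D_{10}, & 5^2{:}D_{12};\\
(Co_1,5): & 5^{1+2}{:}\GL(2,5), & 5^3{:}(4\times A_5).2;\\
(M,5): & 5^{2+2+4}{:}(S_3\times\GL(2,5)), & 5^{3+3}{\cdot}(2\times L_3(5));\\
(M,7): & 7^{2+1+2}{:}\GL(2,7), & 7^{1+4}{:}(3\times2S_7);\\
(M,13): & 13^2{:}2L_2(13).4, & 13^{1+2}{:}(3\times4S_4).
\end{array}
\]
All ten are admissible, which is a contradiction. This is vacuous or immediate from the earlier lemmas, with two comments. First, $2L_2(13).4$ is the subgroup of $\GL(2,13)$ containing $\SL(2,13)$ with index $4$, so it contains all involutions of $\GL(2,13)$. Second, either the transpositions or the triple transpositions of $S_7$ lift to involutions in $2S_7$. One of them fails to normalize a given subgroup of order $7$, and so it is a partner by the theorem of Galois.

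(iv) \emph{Suppose that $(G,p)=(HN,5)$.} Then $P$ lies in maximal subgroups
\[
H_1=5^{1+4}{:}2^{1+4}.5.4\quad\text{and}\quad H_2=5^{2+1+2}{:}4A_5.
\]
Put $Q_i=O_5(H_i)$. Since $4A_5$ is the subgroup of index $2$ in $\GL(2,5)$, the group $H_2$ is admissible, and $D\le Q_2$ by \eqref{eq:adm}.

The solvable group $H_1/Q_1$ acts faithfully and irreducibly on $Q_1/Z(Q_1)\cong5^4$. By \cite[Theorem B]{HH}, its elements of order $5$ have minimal polynomial of degree at least $4$, and so act with a single Jordan block. Hence $|C_P(g)|\le5^3$ for all $g\in P\setminus Q_1$. Every element of order $5$ in $HN$ has centralizer of order divisible by $5^4$, so $x$ has a conjugate in $Q_1$. The same bound gives $Z(Q_1)=Z(P)\le Z(Q_2)\le Q_1$. As $Z(Q_1)$ has order $5$ and is not normal in $H_2$, we can choose the conjugate of $x$ in $Q_1\setminus Z(Q_1)$. By irreducibility, $Q_1\le D\le Q_2$. Comparing orders, $Q_1=Q_2$. This subgroup is normal in $\langle H_1,H_2\rangle=G$, a contradiction.
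\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (1), $x$ induces an automorphism of order $p$ on the socle. By the classification of finite simple groups and Lemmas \ref{lem:alt}, \ref{lem:rank1} and \ref{lem:general}--\ref{lem:spor}, it has a partner in the socle.

In case (2), $x$ induces an automorphism of order $p$ on $\SL^\epsilon(d,q)$. If $d\ge3$, we apply Lemma \ref{lem:general} or Lemma \ref{lem:unitary}. If $d=2$, then the hypothesis on the index shows that $G$ contains every involution of $\GL^\epsilon(2,q)$, and we apply Lemma \ref{lem:rank1}.

In case (3), $O^{r'}(G)$ is a central quotient of the corresponding group $K$ of simply connected type. If $K$ is not quasisimple, then $G=K$ is almost simple by (F1), and case (1) applies. Otherwise $x$ induces an automorphism of $K$ of order $p$. Lemmas \ref{lem:general}--\ref{lem:symp} give a partner in $K$, and hence in $G$, unless $K=\SL(2,q)$ with $q$ odd, or $K=\Sp(2n,q)$ with $q$ odd and $x$ acts as a transvection. For these two families, either $G$ is almost simple and case (1) applies, or $G=K$ and we are in one of the excluded cases.
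\end{proof}

\end{document}
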